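\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{The cobordism category of an unpointed Waldhausen category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cob}{\mathsf{Cob}}
\newcommand{\Bcob}{\mathsf{BCob}}
\newcommand{\calc}{\mathcal C}
\newcommand{\calr}{\mathcal R}
\newcommand{\cale}{\mathcal E}
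\newcommand{\calw}{\mathcal W}
\newcommand{\calm}{\mathcal M}
\newcommand{\F}{\mathsf F}
\newcommand{\K}{\mathbf K}
\newcommand{\cof}{\rightarrowtail}

\begin{document}

\begin{abstract}
We determine the homotopy type of the Raptis--Steimle cobordism category of an arbitrary unpointed Waldhausen category or $\infty$-category $\calc$. It is the homotopy colimit of the $S_\bullet$-constructions of the categories of retractive objects in $\calc$. Given factorizations and the 2-out-of-3 property, it fibers over the classifying space of $\calc$, and each fiber is the $S_\bullet$-construction of a single Waldhausen category. Neither hypothesis can be omitted. In their absence, we find the exact condition on a cofinal category which forces the fibers to be the expected infinite loop spaces. Examples include a twisted form of $A$-theory and Karoubi--Villamayor $K$-theory.
\end{abstract}

\maketitle

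\section{Introduction}

Waldhausen's $S_\bullet$-construction \cite{Wa} needs a zero object in order to form quotients. The \emph{cobordism category} of Raptis and Steimle \cite{RS1} does not. It is built from cospans $X\cof W\leftarrow Y$ and is defined for every unpointed Waldhausen category $\calc$. The main theorem of \cite{RS1} identifies its classifying space $\Bcob(\calc)$ with $|wS_\bullet\calc|$ when $\calc$ is a Waldhausen category in the usual, pointed sense. Among unpointed categories, \cite{RS1} treats homotopy finite spaces over a fixed space, and Steinebrunner \cite{St} treats finite sets by a different method. A Grothendieck heap for unpointed categories was introduced by K\"ung \cite{Ku}. The most general comparison that we know is the recent theorem of Raptis and Steimle \cite{RS2} that the $Q$-construction, an unpointed $S$-construction and the squares construction of a double $\infty$-category have the same realization. It applies to the cobordism category of an unpointed Waldhausen $\infty$-category \cite[Section 6]{RS2}, so several unpointed constructions share one homotopy type.

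The purpose of this paper is to compute that homotopy type in terms of ordinary Waldhausen $K$-theory. Each object $X$ of $\calc$ has a Waldhausen category $\calr(X)$ of retractive objects $X\cof Y\to X$. Our first main result (Theorem \ref{main}) is a natural equivalence
\[
\Bcob(\calc)\simeq \operatorname*{hocolim}_{X\in\calc}\,|wS_\bullet\calr(X)|,
\]
with no hypothesis on $\calc$, which may also be an $\infty$-category. If $\calc$ is pointed, the colimit is its value at the zero object and we recover \cite[Theorem 3.1]{RS1}.

The formula provides a map with a section from $\Bcob(\calc)$ to the classifying space $|\calc|$. The best statement to hope for is that each homotopy fiber of this map is again a delooping of a $K$-theory space. Our second main result (Theorem \ref{derivable}) proves this when $\calc$ has factorizations, not necessarily functorial, and its weak equivalences have the 2-out-of-3 property. In that case
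\[
\Omega_X\Bcob(\calc)\simeq \Omega_X|\calc|\times K(\calr(U)),
\]
where $U$ is any ind-object under $X$ that is injective with respect to cofibrations. Such ind-objects always exist, and they take the place of the missing terminal object. If either hypothesis is dropped, the fiber need not even be an $H$-space. We also determine exactly the categories $I$ such that the fibers are the expected infinite loop spaces for all $\calc$ with a cofinal functor from $I$ (Theorem \ref{criterion}). This covers every $\calc$ with finite coproducts.

For an $\infty$-category $\calc$ with pushouts, we obtain a complete description of the possible maps from the classifying space of its cospan category to $|\calc|$: they are exactly the bundles of connected infinite loop spaces. Finite complexes and $\pi_1$-isomorphisms give a bundle of $A$-theory spectra. Polynomial algebras, where factorizations are not available, give Karoubi--Villamayor $K$-theory.

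\medskip

Section 2 recalls the cobordism category and sets up the categories of retractive objects. It also answers, in the negative, the question about the Segal condition in \cite[Remark 2.2]{RS1}. Section 3 proves the colimit formula, using the edgewise subdivision argument of \cite{RS1} in slice categories. In Section 4 we study the fibers over $|\calc|$, and Section 5 contains the examples.

\section{Cobordism categories and retractive objects}

\subsection{Conventions}
By a \emph{category} we mean an $\infty$-category \cite{Lu}; ordinary categories are a special case. Colimits and fibers of spaces and spectra are meant in the homotopical sense. We write $|\calc|$ for the classifying space of $\calc$, and $\Omega^{\infty-m}E=\Omega^\infty\Sigma^mE$ for a spectrum $E$. A functor is \emph{cofinal} if restriction along it preserves colimits.

We use Quillen's Theorems A and B \cite{Qu} and the following standard facts; see \cite{Lu, Ci2} for the $\infty$-categorical versions. Adjoint functors induce inverse equivalences of classifying spaces. Right adjoints and localizations are cofinal. The classifying space of the total category of a cocartesian fibration is the colimit of the classifying spaces of its fibers.

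\subsection{Recollections}
An \emph{unpointed Waldhausen category} \cite{RS1} is a small category $\calc$ with subcategories of cofibrations and of weak equivalences, both containing the invertible morphisms, subject to two axioms. First, cobase changes of cofibrations exist and are cofibrations. Second, the gluing lemma holds: an objectwise weak equivalence between diagrams of the form $C\leftarrow A\cof B$ induces a weak equivalence of pushouts. In particular, weak equivalences are stable under cobase change along cofibrations. An \emph{exact} functor preserves cofibrations, weak equivalences and pushouts along cofibrations.

A \emph{Waldhausen category} $\calw$ has in addition a zero object $*$ such that all maps $*\to A$ are cofibrations, and exact functors of Waldhausen categories are required to preserve it. The connective spectrum $\K(\calw)$ satisfies $\Omega^{\infty-m}\K(\calw)=|wS^{(m)}_\bullet\calw|$ for $m\geq1$, and $K(\calw)=\Omega^\infty\K(\calw)$; see \cite[1.3, 1.5]{Wa} and \cite{Ba}.

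Let $\tw[n]\subset[n]\op\times[n]$ be the poset of pairs $i\leq j$. The category $\cob(\calc)_n$ consists of the functors $F\colon\tw[n]\to\calc$ such that $F_{ij}\to F_{ik}$ is a cofibration and $F_{il}\simeq F_{ik}\cup_{F_{jk}}F_{jl}$ whenever $i\leq j\leq k\leq l$. Restricting to objectwise weak equivalences gives a simplicial category $w\cob(\calc)_\bullet$, and we put
\[
\Bcob(\calc)=|w\cob(\calc)_\bullet|.
\]

We also use the category $\F_n\calc$ of strings $A_0\cof\dots\cof A_n$. Its weak equivalences are objectwise, and $A\to B$ is a cofibration if $A_0\to B_0$ and all $A_i\cup_{A_{i-1}}B_{i-1}\to B_i$ are cofibrations. It is an unpointed Waldhausen category, since the verification in \cite[1.1]{Wa} does not need the zero object. For a Waldhausen category there is a natural exact equivalence $S_{n+1}\calw\simeq\F_n\calw$.

\begin{rem}
The simplicial space $[n]\mapsto|w\cob(\calc)_n|$ need not be a Segal space, even for an ordinary Waldhausen category. Let $\calc$ be the additive hull, over a field, of the poset $a<b>c<d$. Let $\Phi$ be the functor to the additive hull of $a<e<d$ which sends $b$ and $c$ to $e$. Take inclusions of direct summands as cofibrations, and the maps inverted by $\Phi$ as weak equivalences. The isomorphism class of $\Phi F$ depends only on the component of $F$ in $w\cob(\calc)_n$.

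The cospans $d=d\leftarrow c$ and $b=b\leftarrow a$, together with the weak equivalence $c\to b$, define a point of the homotopy pullback in the Segal condition. If $F\in\cob(\calc)_2$ mapped to its component, then $F_{11}\cong F_{12}$ would be $b$ or $c$, and would admit nonzero maps from $a$ and to $d$. But $\operatorname{Hom}(a,c)=0=\operatorname{Hom}(b,d)$.
\end{rem}

\subsection{Retractive objects}
Let $\calc$ be an unpointed Waldhausen category and $X\in\calc$. Let $\cale(X)\subset\calc_{X/}$ be the full subcategory of cofibrations $X\cof Y$, and let
\[
\calr(X)=\cale(X)_{/X}
\]
be the category of such cofibrations equipped with a retraction. In $\calc_{/X}$, $\calc_{X/}$, $\cale(X)$ and $\calr(X)$ we define cofibrations and weak equivalences by forgetting to $\calc$. Pushouts along cofibrations are computed in $\calc$. So these are unpointed Waldhausen categories, and $\calr(X)$ is a Waldhausen category with zero object $X$.

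The next lemma organizes the dependence on $X$. For a finite poset $Q$ with a greatest element, let $\calm_Q$ be the category of diagrams $(X\to Y_\bullet\to Z)\colon[0]*Q*[0]\to\calc$ in which every $X\to Y_q$ is a cofibration. Let $\calm^0_Q$ be the full subcategory on which $X\to Z$ is invertible.

\begin{lem}\label{reflection}
The inclusion $\calm_Q^0\subset\calm_Q$ has the left adjoint
\[
(X\to Y_\bullet\to Z)\longmapsto(Z\to Y_\bullet\cup_XZ\to Z).
\]
Evaluation at $Z$ makes both categories cocartesian fibrations over $\calc$, and the left adjoint preserves cocartesian morphisms.
\end{lem}

\begin{proof}
Fix $(X',Y',Z')\in\calm^0_Q$ and $g\colon Z\to Z'$. A morphism $(X,Y,Z)\to(X',Y',Z')$ over $g$ is a morphism $(X\to Y)\to(X'\to Y')$ of diagrams in $\calc_{/Z'}$. There $X'$ is terminal, so this is a map $Y\to Y'$ under $X$, or equivalently a map $Y\cup_XZ\to Y'$ under $Z$. This proves the adjunction.

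The functor $\calm_Q\to\calc$ is a cocartesian fibration, with transport given by composing with $Z\to Z'$. The unit of the adjunction lies over identities of $\calc$. Hence, by adjunction, the image of a cocartesian morphism has the universal property of a cocartesian morphism of $\calm^0_Q$.
\end{proof}

For $Q=[0]$, the fiber of $\calm_Q^0$ over $X$ is $\calr(X)$. Thus $\calr$ is a functor on $\calc$, with $f\colon X\to X'$ acting by $f_!Y=Y\cup_XX'$. The functor $f_!$ is exact by the gluing lemma. The same formula makes $\cale$ a functor, and the forgetful functor $\calr\to\cale$ is natural. The lemma also provides a \emph{quotient functor}
\[
(A\cof B\to X)\longmapsto B/A:=B\cup_AX\in\calr(X)
\]
on the cofibrations of $\calc_{/X}$, which is natural in $X$. It inverts the maps of cofibrations that are pushout squares, and it preserves weak equivalences by the gluing lemma.

Up to cofinality, every diagram of Waldhausen categories has the form $\calr$.

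\begin{constr}\label{total}
Let $i\mapsto\calw_i$ be a functor from a small category $I$ to Waldhausen categories, and let $\calc\to I$ be the associated cocartesian fibration. A morphism $(i,A)\to(j,B)$ consists of $e\colon i\to j$ and $f\colon e_!A\to B$. Call it a cofibration (resp.\ weak equivalence) if $e$ is invertible and $f$ is a cofibration (resp.\ weak equivalence). Since the transport functors are exact, the pushout of $(j,C)\leftarrow(i,A)\cof(i,B)$ is $(j,C\cup_{e_!A}e_!B)$. The axioms for $\calc$ therefore follow from those for the $\calw_j$.

The zero section $z\colon I\to\calc$ is right adjoint to the projection, hence cofinal, and $\calr(z(i))\simeq\calw_i$ naturally in $i$.
\end{constr}

\section{Comparison with the $S_\bullet$-construction}

\subsection{The comparison map}
Fix $X\in\calc$. Let $T[n]\subset[n]\op\times\Ar[n]$ be the poset of triples $h\leq i\leq j$, where $\Ar[n]$ is the arrow category of $[n]$. The projection $T[n]\to\Ar[n]$ is natural in $[n]$. It has the fully faithful right adjoint $(i,j)\mapsto(0,i,j)$, so it is the localization at the morphisms that change only $h$.

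For $F\in\cob(\calc_{/X})_n$, the functor $(h,i,j)\mapsto F_{hj}/F_{hi}$ inverts these morphisms. It therefore descends uniquely to a functor
\[
\tau F\colon\Ar[n]\to\calr(X),\qquad(\tau F)_{ij}\simeq F_{hj}/F_{hi}\quad\text{for any }h\leq i.
\]
Taking $h=0$, we see that $\tau F$ is the diagram of subquotients of the filtered object $F_{0\bullet}/F_{00}$, so it lies in $S_n\calr(X)$. We obtain a simplicial functor
\[
\tau\colon w\cob(\calc_{/X})_\bullet\to wS_\bullet\calr(X),
\]
natural in $X$ and in $\calc$.

The following proof adapts that of \cite[Lemma 2.3 and Theorem 3.1]{RS1}. The observation is that it needs only a terminal object.

\begin{prop}\label{terminal}
The map $|\tau|\colon\Bcob(\calc_{/X})\to|wS_\bullet\calr(X)|$ is an equivalence.
\end{prop}

\begin{proof}
Write $\mu[n]=[n]\op*[n]=\{\bar n<\dots<\bar0<0<\dots<n\}$, and let $\Sd$ denote precomposition with $\mu$. The inclusions $[n]\subset\mu[n]$ give a natural map $L\colon\Sd A\to A$. It is an equivalence on realizations for every simplicial space $A$, because both sides preserve colimits and $\Sd\Delta^n$ is the nerve of $\tw[n]$, which has a terminal object. Define
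\[
\alpha\colon\Sd wS_\bullet\calr(X)\to w\cob(\calc_{/X})_\bullet,\qquad(\alpha A)_{ij}=A_{\bar\imath j},
\]
forgetting the maps from $X$. The natural equivalences $A_{\bar hj}/A_{\bar hi}\to A_{ij}/A_{ii}\simeq A_{ij}$ show that $\tau\alpha\simeq L$.

Next let $G\in\cob(\calc_{/X})_{\mu[n]}$, and put $G^0=LG$ and $G^1=\alpha(\tau G)$. For $i\leq j$ in $[n]$ and $h\leq\bar\imath$ in $\mu[n]$, consider
\begin{equation}\label{phi}
G^0_{ij}=G_{ij}\longrightarrow G_{hj}\longrightarrow G_{hj}/G_{h\bar\imath}\simeq G^1_{ij}.
\end{equation}
The projection from the poset of these triples $(h,i,j)$ to $\tw[n]$ is again a localization, with right adjoint given by $h=\bar n$. So \eqref{phi} descends to a transformation $G^0\to G^1$, natural in $G$ and $[n]$. For $i\leq j\leq k$, each of the two maps in \eqref{phi} forms a pushout square with the maps that replace $j$ by $k$. Hence
\begin{equation}\label{po}
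G^1_{ik}\simeq G^1_{ij}\cup_{G^0_{ij}}G^0_{ik}.
\end{equation}

Regard the transformation as a functor on $\tw[n]\times[1]$. For $\beta\colon[n]\to[1]$, restrict it along the order-preserving map $(i,j)\mapsto(i,j,1-\beta(i))$ to obtain
\[
H(G,\beta)_{ij}=G_{ij}^{1-\beta(i)}.
\]
This diagram lies in $\cob(\calc_{/X})_n$. Indeed, for fixed $i$ it agrees with $G^0$ or $G^1$, which gives the cofibration condition. Each square that has to be a pushout is a square of $G^0$, a square of $G^1$, or the pasting of a square \eqref{po} with a square of $G^1$. The construction preserves weak equivalences and is natural in $[n]$. So $H$ is a simplicial homotopy between $\alpha\circ\Sd\tau$ and $L$.

Thus $|\alpha|$ has both a left and a right homotopy inverse. It is an equivalence, and therefore so is $|\tau|$.
\end{proof}

\subsection{The colimit formula}
We now assemble $\calc$ from its slices.

\begin{lem}\label{descent}
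The forgetful functors induce an equivalence $\colim_{X\in\calc}\Bcob(\calc_{/X})\to\Bcob(\calc)$.
\end{lem}

\begin{proof}
The space $\Bcob(\calc)$ is the realization of the bisimplicial space $N_{k,n}(\calc)=\Map([k],w\cob(\calc)_n)$, which is a union of components of $\Map([k]\times\tw[n],\calc)$. A diagram in $\calc_{/X}$ belongs to $N_{k,n}(\calc_{/X})$ exactly if its image belongs to $N_{k,n}(\calc)$. The poset $[k]\times\tw[n]$ has a terminal object $t$. So the fiber of $N_{k,n}(\calc_{/X})\to N_{k,n}(\calc)$ over $F$ is $\Map(F(t),X)$, naturally in $X$.

A corepresentable functor has contractible colimit, and colimits of spaces are stable under base change. Hence $\colim_XN_{k,n}(\calc_{/X})\simeq N_{k,n}(\calc)$, and the claim follows by realization.
\end{proof}

\begin{thm}\label{main}
For every unpointed Waldhausen category $\calc$, there is an equivalence
\[
\Bcob(\calc)\simeq\colim_{X\in\calc}|wS_\bullet\calr(X)|,
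\]
natural with respect to exact functors. It sends the object $X$ of the cobordism category to the basepoint of $|wS_\bullet\calr(X)|$.
\end{thm}

\begin{proof}
Take the colimit over $X$ of the natural equivalences of Proposition \ref{terminal} and apply Lemma \ref{descent}. The object $X$ lifts to $\mathrm{id}_X\in\cob(\calc_{/X})_0$, and $S_0\calr(X)\simeq *$.
\end{proof}

\subsection{Deloopings}
The cobordism construction can be iterated \cite[2.2 and 3.3]{RS1}: a map in $\cob(\calc)_n$ is declared to be a cofibration if it restricts to a cofibration on each filtered object $F_{ii}\cof\dots\cof F_{in}$. Let $\mathsf B^{(m)}\cob(\calc)$ be the classifying space of the $m$-fold iterate.

\begin{cor}
For every ordinary unpointed Waldhausen category $\calc$ and $m\geq1$,
\[
\mathsf B^{(m)}\cob(\calc)\simeq\colim_{X\in\calc}\Omega^{\infty-m}\K(\calr(X)).
\]
\end{cor}

\begin{proof}
The constant diagram functor $c\colon\calc\to\cob(\calc)_n$ is natural in $[n]$. It is right adjoint to $F\mapsto F_{0n}$, hence cofinal. The Waldhausen category of retractive objects over $cX$ is $\cob(\calr(X))_n$. Use these two facts $m-1$ times and apply Theorem \ref{main} in each multisimplicial degree. This gives $\mathsf B^{(m)}\cob(\calc)\simeq\colim_X\mathsf B^{(m)}\cob(\calr(X))$, and the terms of this colimit are identified in \cite[3.3]{RS1}.
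\end{proof}

\section{The fibers over the classifying space}

\subsection{The assembly map}
Let $G$ be a functor from a small category $I$ to spaces, pointed spaces or spectra. We write $\overline G$ for its left Kan extension along $I\to|I|$. We regard $\overline G$ also as a functor on $I$, so that $G\to\overline G$ is the universal map to a functor that inverts all morphisms.

For spaces, $\overline G(x)$ is the fiber of $\colim G\to|I|$ over $x$. In particular $\overline{*}=*$, so the pointed and unpointed constructions agree. The operation $G\mapsto\overline G$ commutes with colimits and with $\Sigma^\infty$. For spectra we therefore have
\begin{equation}\label{stable}
\overline G\simeq\colim_m\Sigma^{\infty-m}\,\overline{\Omega^{\infty-m}G}.
\end{equation}
These descriptions show that $G\mapsto\overline G$ also commutes with restriction along cofinal functors.

By Theorem \ref{main} there is a projection
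\[
\pi\colon\Bcob(\calc)\to|\calc|,
\]
with a section given by the basepoints. Its fibers form the functor $\overline{\Omega^{\infty-1}\K\calr}$.

\begin{defn}
The \emph{$K$-theory bundle} of $\calc$ is the local system of connective spectra $\K_\calc=\overline{\K\calr}$ on $|\calc|$. The \emph{assembly map} is the natural transformation
\[
\sigma\colon\operatorname{fib}_X(\pi)\longrightarrow\Omega^{\infty-1}\K_\calc(X)
\]
induced by $\K\calr\to\K_\calc$.
\end{defn}

We want to know when $\sigma$ is an equivalence, and when $\K_\calc(X)$ is the $K$-theory of a Waldhausen category.

\subsection{Forgetting the retraction}
Fix $n_1,\dots,n_m\geq0$ and write $\F=\F_{n_1}\cdots\F_{n_m}$. We compare the functors
\[
R(X)=|w\F\calr(X)|\qquad\text{and}\qquad E(X)=|w\F\cale(X)|.
\]

\begin{lem}\label{forget}
For every $\calc$, the forgetful map $R\to E$ induces an equivalence $\overline R\to\overline E$.
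\end{lem}

\begin{proof}
Let $Q=[n_1]\times\dots\times[n_m]$, with greatest element $t$. Let $\calm\subset\calm_Q$ be the subcategory with objects those $(X,Y,Z)$ for which $Y\in\F\cale(X)$, and with morphisms those for which all $Y_q\cup_XX'\to Y'_q$ are weak equivalences. These morphisms are closed under composition by the gluing lemma. Put $\calm^0=\calm\cap\calm_Q^0$, and define $\mathcal N$ like $\calm$ but without $Z$.

Evaluation at $X$ makes $\calm^0$ and $\mathcal N$ into the cocartesian fibrations associated with $w\F\calr$ and $w\F\cale$. The adjunction of Lemma \ref{reflection} restricts to $\calm^0\subset\calm$, since its unit lies in $\calm$ and the left adjoint preserves $\calm$ by the gluing lemma. The forgetful functor $\calm\to\mathcal N$ has a left adjoint, given by $Z=Y_t$. Hence
\[
\colim R=|\calm^0|\longrightarrow|\calm|\longrightarrow|\mathcal N|=\colim E
\]
is an equivalence over $|\calc|$. Now pass to fibers.
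\end{proof}

Borrowing the term from \cite{Ci1}, we call an unpointed Waldhausen category \emph{derivable} if its weak equivalences have the 2-out-of-3 property and every morphism factors as a cofibration followed by a weak equivalence. If $\calc$ is derivable, then so are $\calc_{X/}$, $\cale(X)$ and $\calr(X)$.

We need a known form of the approximation theorem; compare \cite[1.6.6, 1.6.7]{Wa}, \cite[Appendix]{Sch} and \cite[7.6]{Ci2}. We include the proof, since our categories need not be pointed.

\begin{lem}\label{approx}
Let $\Phi\colon\mathcal A\to\mathcal B$ be an exact functor between derivable categories with initial objects, preserving the initial object. Suppose that
\begin{itemize}
\item[(A1)] $\Phi$ reflects weak equivalences, and
\item[(A2)] every map $\Phi A\to B$ factors as $\Phi(a)$, for some $a\colon A\to A'$, followed by a weak equivalence.
\end{itemize}
Then $|w\F\mathcal A|\to|w\F\mathcal B|$ is an equivalence.
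\end{lem}

\begin{proof}
By factoring $a$, we may take it to be a cofibration in (A2). The hypotheses then pass to $\F_n\Phi$. Indeed, given $\Phi A_\bullet\to B_\bullet$, apply (A2) first to $\Phi A_0\to B_0$ and then successively to $\Phi(A_i\cup_{A_{i-1}}A'_{i-1})\to B_i$. The same induction for the identity functors provides factorizations in $\F_n\mathcal A$ and $\F_n\mathcal B$. So it suffices to treat $w\mathcal A\to w\mathcal B$.

By Theorem A, we must show for each $B$ that the category $\mathcal P$ of pairs $(A,\Phi A\xrightarrow{\sim}B)$ is weakly contractible. By (A1) and 2-out-of-3, it is a full subcategory of the comma category $\Phi/B$. By simplicial approximation, it suffices to connect each functor $D\colon J\to\mathcal P$ on a finite, possibly empty, poset to a constant functor.

Construct an objectwise weak equivalence $D'\to D$ of diagrams in $\mathcal A$ one element at a time, by factoring
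\[
\colim_{i<j}D'_i\cof D'_j\xrightarrow{\sim}D_j.
\]
The colimit of $D'$ over a downward closed subset is obtained from the initial object by successive pushouts along these cofibrations. So it exists, as the induction requires, and it is preserved by $\Phi$. Applying (A2) to $\Phi(\colim_JD')\to B$ gives an object $A'$ of $\mathcal P$ and natural transformations $D\leftarrow D'\to\mathrm{const}_{A'}$ in $\mathcal P$.
\end{proof}

\begin{cor}\label{invariance}
If $\calc$ is derivable, then $E$ sends weak equivalences to equivalences.
\end{cor}

\begin{proof}
Let $f\colon X\to X'$ be a weak equivalence. We apply Lemma \ref{approx} to $f_!\colon\cale(X)\to\cale(X')$. Every $Y\to f_!Y$ is a weak equivalence, which gives (A1). Given $f_!Y\to Z$, factor the composite $Y\to Z$ as $Y\cof Y'\xrightarrow{\sim}Z$. Then $f_!Y'\to Z$ is a weak equivalence by 2-out-of-3, which gives (A2).
\end{proof}

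\subsection{Injective ind-objects}
Let $\Ind(\calc)$ be the category of ind-objects \cite[5.3.5]{Lu}. For an ind-object $U$, presented by a filtered diagram $(U_p)_{p\in P}$ in $\calc$, and a functor $G$ on $\calc$, we put $G(U)=\colim_pG(U_p)$. This does not depend on the presentation.

In particular we have categories $\cale(U)$ and $\calr(U)$. A morphism in them is called a cofibration or a weak equivalence if it is represented by one at some stage. The axioms involve only finite diagrams, so they pass to the colimit, as does derivability. For the same reason $E(U)=|w\F\cale(U)|$, $R(U)=|w\F\calr(U)|$ and $(\K\calr)(U)=\K(\calr(U))$. If $\calc$ is ordinary, then $\calr(U)$ is an ordinary Waldhausen category.

\begin{defn}
An ind-object $U$ is \emph{injective} if $\Map(B,U)\to\Map(A,U)$ is surjective on $\pi_0$ for every cofibration $A\cof B$ of $\calc$.
\end{defn}

\begin{lem}\label{exist}
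Every object of $\calc$ maps to an injective ind-object.
\end{lem}

\begin{proof}
This is the small object argument. Given an ind-object $V$ and a diagram $V\leftarrow A\cof B$, present $V$ by a filtered diagram $(V_p)$ under $A$. The extension problem is solved after mapping $V$ to the ind-object $(V_p\cup_AB)$. Up to homotopy, the extension problems for $V$ form a set, so a transfinite composite $V\to V^+$ solves all of them. Objects of $\calc$ are compact in $\Ind(\calc)$. Hence the colimit of $X\to X^+\to X^{++}\to\cdots$ is injective.
\end{proof}

\begin{lem}\label{atU}
If $\calc$ is derivable and $U$ is injective, then $R(U)\to E(U)$ is an equivalence.
\end{lem}

\begin{proof}
We apply Lemma \ref{approx} to $\calr(U)\to\cale(U)$. Condition (A1) holds at every stage, hence in the colimit. For (A2), represent the given data by an object $Y\in\calr(U_p)$ and a map $Y\to Z$ in $\cale(U_p)$. Factor this map as $Y\cof Y'\xrightarrow{\sim}Z$. By injectivity there is a transition map $e\colon U_p\to U_q$ such that $Y\to U_p\to U_q$ extends over $Y'$. The extension equips $e_!Y'$ with a retraction to $U_q$ compatible with that of $e_!Y$. So $e_!Y\to e_!Y'\xrightarrow{\sim}e_!Z$ is the required factorization.
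\end{proof}

\begin{prop}\label{key}
Let $\calc$ be derivable and let $U$ be injective. If a functor $G$ from $\calc$ to spaces sends weak equivalences to equivalences, then $G(U)\to\overline G(U)$ is an equivalence.
\end{prop}

\begin{proof}
Choose a map $X\to U$ with $X\in\calc$, and present $U$ by a filtered diagram $P\to\calc_{X/}$. Let $\gamma\colon\calc_{X/}\to\mathcal D$ be the localization at the weak equivalences. The category $\calc_{X/}$ is derivable and has an initial object, and its trivial cofibrations are stable under cobase change by the gluing lemma. So it is a category with weak equivalences and cofibrations in the sense of \cite{Ci2}. The localization of such a category has finite colimits \cite[7.5.6 and 7.5.18, dualized]{Ci2}.

\emph{Step 1: every morphism of $\mathcal D$ with source $\gamma A$ is the image of a cofibration $A\cof A'$ followed by an equivalence.} We induct on the length of a representing zigzag, the empty zigzag being trivial. Up to an equivalence of the target, the morphism is then $\gamma(c)\gamma(f)$ or $\gamma(c)\gamma(s)^{-1}$, with $c$ a cofibration and $s$ a weak equivalence. In the first case, factor $cf$. In the second case, form the pushout square $c's=s'c$. Here $c'$ is a cofibration, $s'$ is a weak equivalence, and $\gamma(c)\gamma(s)^{-1}=\gamma(s')^{-1}\gamma(c')$.

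\emph{Step 2: the composite $P\to\mathcal D$ is cofinal.} By \cite[4.1.3.1]{Lu}, we must show that
\[
h(Z)=\colim_p\Map_{\mathcal D}(Z,\gamma U_p)
\]
is contractible for every $Z\in\mathcal D$. Consider maps $Z'\to Z$ and $Z'\to\gamma U_p$. By Step 1, the map from $\gamma U_p$ to their pushout is the image of a cofibration $U_p\cof V$. By injectivity, some transition map $U_p\to U_q$ factors through $V$. Hence $h(Z)\to h(Z')$ is surjective on $\pi_0$ for every $Z'\to Z$.

Apply this to the map $S^n\otimes Z\to Z$ for $n\geq-1$, where $S^n\otimes Z$ is the colimit of the constant diagram on $S^n$. Filtered colimits commute with finite limits, so $h(S^n\otimes Z)=\Map(S^n,h(Z))$. Thus $h(Z)$ is nonempty and every map from a sphere to it is homotopic to a constant map, as required.

\emph{Step 3.} Put $H_G(X)=\colim_{\calc_{X/}}G$. The restriction of $G$ to $\calc_{X/}$ factors through the cofinal functor $\gamma$. So Step 2 shows that $G(U)\to H_G(X)$ is an equivalence. This holds for every object $X$ and every injective ind-object under it.

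Given $X\to X'$, choose an injective $U'$ under $X'$ by Lemma \ref{exist}. In
\[
G(U')\to H_G(X')\to H_G(X),
\]
the first map and the composite are equivalences. Hence $H_G$ inverts all morphisms. The spaces $H_G(X)$ are the classifying spaces of the comma categories of the left fibration associated with $G$. By Theorem B, $H_G(X)$ is therefore the fiber of $\colim G\to|\calc|$ over $X$. In other words, $H_G(X)\to H_{\overline G}(X)\simeq\overline G(X)$ is an equivalence. As $G(U)\simeq H_G(X)$ and $\overline G(U)\simeq H_{\overline G}(X)$, the result follows.
\end{proof}

\begin{thm}\label{derivable}
Let $\calc$ be a derivable unpointed Waldhausen category. Then $\sigma$ is an equivalence, and $\K_\calc(X)\simeq\K(\calr(U))$ for every map $X\to U$ to an injective ind-object. Thus there is a fiber sequence over the point $X$,
\[
|wS_\bullet\calr(U)|\longrightarrow\Bcob(\calc)\xrightarrow{\ \pi\ }|\calc|,
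\]
in which $\pi$ has a section, and there is an equivalence of spaces
\[
\Omega_X\Bcob(\calc)\simeq\Omega_X|\calc|\times K(\calr(U)).
\]
\end{thm}

\begin{proof}
Call a functor $G$ \emph{good} if $G(U)\to\overline G(U)$ is an equivalence. Good functors are closed under colimits, and constant functors are good. By Corollary \ref{invariance} and Proposition \ref{key}, $E$ is good. By Lemmas \ref{forget} and \ref{atU}, so is $R$.

Each functor $X\mapsto|wS_{k_1}\cdots S_{k_m}\calr(X)|$ is constant or of the form $R$. Hence the realization $\Omega^{\infty-m}\K\calr$ is good for all $m\geq1$, and $\K\calr$ is good by \eqref{stable}. Since filtered categories are weakly contractible, $\overline G(X)\simeq\overline G(U)$ for every $G$. We obtain equivalences
\[
|wS_\bullet\calr(U)|\xrightarrow{\simeq}\operatorname{fib}_X(\pi),\qquad\K(\calr(U))\xrightarrow{\simeq}\K_\calc(X).
\]
By the definition of $\sigma$, its composite with the first map is $\Omega^{\infty-1}$ of the second. So $\sigma$ is an equivalence at $X$, and $X$ is arbitrary by Lemma \ref{exist}. Finally, a fibration with a section splits as a product after looping.
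\end{proof}

If $\calc$ also has an initial object, then $|\calc|$ is contractible and $\Omega\Bcob(\calc)\simeq K(\calr(U))$. The next two examples show that both parts of derivability are needed in the theorem. In both, $I$ is the poset $1\leftarrow0\to2$ and $|\calc|\simeq|I|\simeq*$, so the fiber of $\pi$ is $\Bcob(\calc)$.

\begin{exa}
Apply Construction \ref{total} with $\calw_0$ trivial and $\calw_1=\calw_2$ the category of finite pointed sets, with injections and bijections. The weak equivalences of $\calc$ are the isomorphisms, so 2-out-of-3 holds. By Theorem \ref{main},
\[
\Bcob(\calc)\simeq|wS_\bullet\calw_1|\vee|wS_\bullet\calw_2|.
\]
This has fundamental group $\mathbb Z*\mathbb Z$, so it is not an $H$-space.
\end{exa}

\begin{exa}
Let $\calw$ be the Waldhausen category of finite pointed simplicial sets, and let $\calc=I\times\calw$. Call $(i\to j,f)$ a cofibration if $i=j$ and $f$ is injective. Call it a weak equivalence if $j\neq0$ or $f$ is a weak homotopy equivalence. The gluing lemma has content only when the target pushout lies over $0$. In that case the whole diagram lies over $0$, so the lemma holds. Mapping cylinders give functorial factorizations.

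The section $i\mapsto(i,*)$ is cofinal. For $i\neq0$ all maps in $\calr(i,*)$ are weak equivalences, so $|wS_\bullet\calr(i,*)|\simeq *$. Thus $\Bcob(\calc)\simeq\Sigma|wS_\bullet\calw|$. Since $K_0(\calw)=\mathbb Z$, this space has $S^2$ as a retract, so it is not an $H$-space.
\end{exa}

\subsection{A criterion without factorizations}
For objects $x,y$ of a small category $I$, let $I_{x,y/}$ be the category of cospans $x\to z\leftarrow y$, with all compatible maps of $z$ as morphisms. A cospan traces a path in $|I|$. This gives a map to the space of paths,
\[
\rho_{x,y}\colon|I_{x,y/}|\longrightarrow\Map_{|I|}(x,y).
\]

\begin{thm}\label{criterion}
For a small ordinary category $I$, the following are equivalent.
\begin{itemize}
\item[(a)] Every $\rho_{x,y}$ is an isomorphism on integral homology.
\item[(b)] The map $\sigma$ is an equivalence for every unpointed Waldhausen category $\calc$ that admits a cofinal functor $I\to\calc$.
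\item[(c)] The same holds for every ordinary such $\calc$.
\end{itemize}
The implication from \textup{(a)} to \textup{(b)} holds for every small category $I$.
\end{thm}

\begin{proof}
For functors from $I$ to spaces, respectively to pointed spaces or spectra, consider the canonical maps
\[
\kappa(F,G)\colon\overline{F\times G}\to\overline F\times\overline G,\qquad
\lambda(F,G)\colon\overline{F\wedge G}\to\overline F\wedge\overline G.
\]
Let $h_x=\Map_I(x,-)$, so that $\overline{h_x}=\Map_{|I|}(x,-)$. The colimit of $\kappa(h_x,h_y)$ is $\rho_{x,y}$. Its source and target are local systems over $\overline{h_x}$, whose colimit is a point. So its value at $b\in I$ is the product of $\rho_{x,y}$ with the identity of $\overline{h_x}(b)$. As $\overline{h_x}(x)$ is nonempty, (a) holds if and only if all $\kappa(h_x,h_y)$ are objectwise homology isomorphisms.

(a) $\Rightarrow$ (b). A homology isomorphism becomes an equivalence after adding a basepoint and suspending. So $\Sigma\lambda(A,B)$ is an equivalence for $A=(h_x)_+$ and $B=(h_y)_+$. The natural cofiber sequence of the generalized Whitehead product,
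\[
\Sigma(A\wedge B)\to\Sigma A\vee\Sigma B\to\Sigma A\times\Sigma B,
\]
now shows that $\kappa(\Sigma A,\Sigma B)$ is an equivalence.

Fix a pointed functor $G$. The class of pointed functors $F$ for which $\kappa(F,G)$ is an equivalence contains $*$ and is closed under pushouts and filtered colimits, hence under all colimits. Every functor with values in connected pointed spaces is built from the $\Sigma(h_x)_+$ by colimits, namely by attaching cells. Treating one variable at a time, we find that $F\mapsto\overline F$ preserves finite products of such functors.

Its right adjoint, restriction along $I\to|I|$, also preserves products. So the adjunction lifts to commutative monoid objects. Commutative monoids in connected pointed spaces are the same as connected spectra, via $\Omega^\infty$ \cite{Se}. By uniqueness of left adjoints, $\overline{\Omega^\infty M}\simeq\Omega^\infty\overline M$ for every functor $M$ from $I$ to connected spectra. Apply this to the restriction of $\Sigma\K\calr$ along the cofinal functor $I\to\calc$.

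(b) $\Rightarrow$ (c) is trivial.

(c) $\Rightarrow$ (a). For a set $T$, let $\calw(T)$ be the Waldhausen category of retractive sets over $T$ with finite complement, with injections and bijections. It is the restricted product of $T$ copies of the category of finite pointed sets. So the Barratt--Priddy--Quillen theorem gives $\K(\calw(T))\simeq\Sigma^\infty T_+$, naturally in $T$. For a set-valued functor $h$ on $I$, apply (c) to Construction \ref{total} for $\calw\circ h$. With $\mathsf Q=\Omega^\infty\Sigma^\infty$, we obtain
\[
\overline{\mathsf Q\Sigma h_+}\simeq \mathsf Q\Sigma\overline h_+.
\]

Put $F=\Sigma(h_x)_+$ and $G=\Sigma(h_y)_+$, and use this for $h=h_x$, $h_y$ and $h_x\sqcup h_y$. Since $\mathsf Q$ turns finite wedges into products, $\kappa(\mathsf QF,\mathsf QG)$ is an equivalence. Collapsing the wedge, so is $\lambda(\mathsf QF,\mathsf QG)$. Now $\Sigma^\infty F$ is a natural retract of $\Sigma^\infty \mathsf QF$, and likewise for $G$. Hence $\lambda(\Sigma^\infty F,\Sigma^\infty G)$ is an equivalence. This map is $\Sigma^{\infty+2}\kappa(h_x,h_y)_+$, so (a) follows.
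\end{proof}

\begin{cor}
If $\calc$ has finite coproducts, then
\[
\Bcob(\calc)\simeq\Omega^{\infty-1}\colim_{X\in\calc}\K(\calr(X)).
\]
This applies whenever $\calc$ has an initial object $\varnothing$ and all maps $\varnothing\to X$ are cofibrations.
\end{cor}

\begin{proof}
Both $\calc$ and all $\calc_{x,y/}$ have initial objects, so (a) holds for $I=\calc$.
\end{proof}

\section{Examples: cospans, $A$-theory and polynomial algebras}

\subsection{Categories with pushouts}
A small category $\calc$ with pushouts is derivable, with all morphisms as cofibrations and the invertible ones as weak equivalences. Then $\Bcob(\calc)$ is the classifying space of the usual $\infty$-category $\operatorname{Cospan}(\calc)$.

\begin{cor}
A map of spaces $E\to B$ is equivalent to $\pi\colon|\operatorname{Cospan}(\calc)|\to|\calc|$ for some small category $\calc$ with pushouts if and only if it is the bundle with fibers $\Omega^{\infty-1}M_b$ associated with a local system $M$ of connective spectra on $B$.
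\end{cor}

\begin{proof}
Necessity is Theorem \ref{derivable}. For the converse, Ramzi, Sosnilo and Winges construct a functor from spectra to small idempotent complete stable categories whose composite with nonconnective $K$-theory is the identity \cite[Theorem 3.1 and its proof]{RSW}. Applied to $M$, it gives a diagram $b\mapsto\calw_b$ with $\K(\calw_b)\simeq M_b$, because the $M_b$ are connective. Apply Construction \ref{total} with $I=B$. All morphisms of the resulting category $\calc$ are cofibrations, and its weak equivalences are invertible. Moreover $|\calc|\simeq B$ and $\K_\calc\simeq M$.
\end{proof}

\begin{exa}
Suppose that $\calc$ has pushouts and that all its mapping spaces are $n$-truncated. The mapping spaces of $\calr(X)$ are then $n$-truncated, so $\Sigma^{n+1}=0$ on $\calr(X)$. Suspension induces $-1$ on $K$-theory by additivity, so $\K(\calr(X))=0$. Hence $|\operatorname{Cospan}(\calc)|\simeq|\calc|$. For finite sets this is the contractibility statement announced in \cite{St}.
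\end{exa}

\subsection{A twisted form of $A$-theory}
Let $\mathbf A(Y)$ be the $K$-theory spectrum of finite retractive spaces over $Y$ \cite[2.1]{Wa}. Let $\calc$ be the $\infty$-category of connected finite complexes and maps that are isomorphisms on $\pi_1$. It has pushouts by van Kampen's theorem. It has no initial or terminal object.

\begin{prop}
There is an equivalence
\[
|\operatorname{Cospan}(\calc)|\simeq\coprod_\Gamma\big(\Omega^{\infty-1}\mathbf A(B\Gamma)\big)_{h\operatorname{Aut}(B\Gamma)},
\]
where $\Gamma$ runs over the isomorphism classes of finitely presented groups and $\operatorname{Aut}(B\Gamma)$ is the space of self-homotopy equivalences.
\end{prop}

\begin{proof}
The category $\calr(Y)$ is the full subcategory of those finite retractive spaces over $Y$ that are connected and whose retraction is a $\pi_1$-isomorphism. It contains all fiberwise double suspensions. Double suspension induces the identity on the $K$-theory of both categories, so the inclusion gives a natural equivalence $\K(\calr(Y))\simeq\mathbf A(Y)$.

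Taking $1$-types defines a functor $\calc\to\coprod_\Gamma B\operatorname{Aut}(B\Gamma)$. Its fiber $\calc_\Gamma$ is a full subcategory of the filtered category of finite complexes over $B\Gamma$. Every object $Z$ of the latter maps to an object of $\calc_\Gamma$: lift the $2$-skeleton $Z^{(2)}$ to a finite presentation complex $Y\to B\Gamma$, and form $Y\cup_{Z^{(2)}}Z$. Hence $\calc_\Gamma$ is filtered and cofinal.

It follows that $|\calc|\simeq\coprod_\Gamma B\operatorname{Aut}(B\Gamma)$. Since $\mathbf A$ preserves filtered colimits, the natural maps $\mathbf A(Y)\to\mathbf A(\tau_{\leq1}Y)$ identify $\K_\calc$ with the local system $B\Gamma\mapsto\mathbf A(B\Gamma)$. Now apply Theorem \ref{derivable}.
\end{proof}

\subsection{Polynomial algebras}
Let $k$ be a nonzero commutative ring. Let $\calc$ be the ordinary category of polynomial $k$-algebras in finitely many variables, with all $k$-algebra maps. Call $A\to B$ a cofibration if it makes $B$ a polynomial $A$-algebra, and take the isomorphisms as weak equivalences. This unpointed Waldhausen category has neither a terminal object nor factorizations.

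\begin{prop}
We have $\pi_1\Bcob(\calc)\cong\mathbb Z$. For $n\geq1$, the group $\pi_{n+1}\Bcob(\calc)$ is the Karoubi--Villamayor group $KV_n(k)$.
\end{prop}

\begin{proof}
Let $k[\Delta^q]=k[t_0,\dots,t_q]/(\sum t_i-1)$. The simplicial set $\operatorname{Hom}(k[x_1,\dots,x_r],k[\Delta^\bullet])=k[\Delta^\bullet]^r$ is contractible, so $k[\Delta^\bullet]\colon\Delta\op\to\calc$ is cofinal. By Theorem \ref{main},
\[
\Bcob(\calc)\simeq|wS_\bullet\calr(k[\Delta^\bullet])|.
\]

Let $\mathcal F(A)$ be the Waldhausen category of finitely generated free $A$-modules, with the injections with free cokernel as cofibrations and the isomorphisms as weak equivalences. The symmetric algebra defines a natural exact functor $\mathcal F(A)\to\calr(A)$. The variables of an augmented polynomial algebra can be translated into the augmentation ideal. So the functor of groupoids $wS_n\mathcal F(A)\to wS_n\calr(A)$ is bijective on isomorphism classes. On both sides these are indexed by the ranks of the $n$ successive quotients, and they have representatives defined over $k$.

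For a fixed class, the map of automorphism groups is an inclusion $P(A)\subset G(A)$. Here $G(A)$ consists of the polynomial automorphisms that fix the origin and preserve a flag of subalgebras, and $P(A)$ consists of the linear ones. The Alexander trick $g(x)\mapsto t^{-1}g(tx)$ is a natural homomorphism $G(A)\to G(A[t])$. It is the identity at $t=1$ and a retraction onto $P(A)$ at $t=0$. Substituting $t=\sum_{\beta(i)=1}t_i$ for $\beta\colon[q]\to[1]$ gives a simplicial deformation retraction of $G(k[\Delta^\bullet])$ onto $P(k[\Delta^\bullet])$.

Therefore $\Bcob(\calc)\simeq|wS_\bullet\mathcal F(k[\Delta^\bullet])|$. Its loop space is $\mathbb Z\times|BGL(k[\Delta^\bullet])^+|$, whose homotopy groups in positive degrees are the $KV_n(k)$ \cite[IV.11]{We}.
\end{proof}

\end{document}
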